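# The exact scope of Rosendal's finite approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosendal proved that a countable group has the Ribes–Zalesskiĭ property RZ if and only if all its isometric actions are finitely approximable. Metric spaces are described by forbidding labelled cycles. We extend the theorem from cycles to all ring graphs, and prove that it extends to no other graph. The classification also holds for each finite level RZ$_n$. To prove optimality we construct finitely generated groups showing that RZ does not imply the Herwig–Lascar property, and that RZ$_n$ does not imply RZ$_{n+1}$ for any $n\ge2$.

## 1. Introduction

A group $G$ has property $\mathrm{RZ}_n$ if every product $H_1\cdots H_n$ of finitely generated subgroups is closed in the profinite topology. It has $\mathrm{RZ}=\mathrm{RZ}_\infty$ if this holds for all $n$.

All structures have finite relational languages, and groups act on them by automorphisms. Let $G$ act on $X$ and $Y$, and let $A\subseteq X$ and $F\subseteq G$. An *$F$-embedding* $\pi\colon A\to Y$ is an embedding of the induced substructure $A$ such that $\pi(fa)=f\pi(a)$ whenever $f\in F$ and $a,fa\in A$. The action on $X$ is *finitely approximable* if for all finite $A$ and $F$ there is an $F$-embedding of $A$ into a finite $G$-structure $Y$. We say *within a class* if $Y$ can be taken in that class.

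A structure is *$\mathcal T$-free* if it receives no homomorphism from a member of $\mathcal T$. Its *Gaifman graph* joins two distinct points when they occur together in a related tuple.

**Definition.** Let $\mathcal G$ be a class of finite simple graphs. A group $G$ has $\mathrm{FA}(\mathcal G)$ if the following holds for every finite language of binary relations and every finite, possibly empty, set $\mathcal T$ of structures with Gaifman graphs in $\mathcal G$: every action of $G$ on a $\mathcal T$-free structure is finitely approximable within the $\mathcal T$-free structures.

### Previous results

* Rosendal [R] proved that RZ is equivalent to finite approximability of all isometric actions. He also noted that $\mathrm{RZ}_2$ corresponds to graphs and $\mathrm{RZ}_n$ to metrics with values in $\{0,\dots,n\}$. Coulbois [C] had characterised RZ by an extension property for partial isomorphisms. We regard the case of forbidden cycles as known from these works.
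* Herwig and Lascar [HL] strengthened the Ribes–Zalesskiĭ theorem [RZ] by proving a local–global principle for coset equations in free groups. Etedadialiabadi and Gao [EG] call this the *HL-property*. They characterised it by finite approximation with arbitrary finite sets of forbidden structures. It implies RZ.
* Doucha and Malicki [DM] showed that finite approximability within triangle-free graphs lies between $\mathrm{RZ}_2$ and $\mathrm{RZ}_3$.
* $\mathrm{RZ}_1$ does not imply $\mathrm{RZ}_2$ [Ma], and $\mathrm{RZ}_2$ does not imply $\mathrm{RZ}_3$ [LW]. For recent examples of groups with RZ see [MM, Mh].

To my knowledge, no group was known to separate $\mathrm{RZ}_n$ from $\mathrm{RZ}_{n+1}$ for any $n\ge3$, or RZ from the HL-property.

### New results

The *ring graphs* (the name is from [GRV]) form the smallest class that contains $K_1$, $K_2$ and all cycles, and is closed under disjoint unions and under gluing two graphs along a vertex or an edge. They include all outerplanar graphs and all 2-trees. Let $\ell(\mathcal G)\in\{2,3,\dots,\infty\}$ be the supremum of $2$ and the lengths of induced cycles in members of $\mathcal G$.

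**Theorem A.** *Let $\mathcal G$ be a class of finite graphs and $2\le n\le\infty$. The following are equivalent.*

1. *A countable group has $\mathrm{FA}(\mathcal G)$ if and only if it has $\mathrm{RZ}_n$.*
2. *Every member of $\mathcal G$ is a ring graph, and $\ell(\mathcal G)=n$.*

The implication (2)⇒(1) extends Rosendal's theorem; see Remark 2.5. Most of the work lies in the converse, which rests on the next two theorems.

**Theorem B.** *For each $k\ge2$ there is a $(k+2)$-generator centre-by-metabelian group $G_k$ that has RZ but not the HL-property. Moreover:*

* (a) *Every action of $G_k$ on a structure with relations of arity at most $k$ is finitely approximable.*
* (b) *Some action of $G_k$ on a $(k+1)$-uniform hypergraph is not finitely approximable.*
* (c) *$G_2$ fails $\mathrm{FA}(\{\Delta\})$ for every finite graph $\Delta$ that is not a ring graph. For each $m\ge4$, some action of $G_2$ on a $K_m$-free graph is not finitely approximable within the $K_m$-free graphs.*

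**Theorem C.** *For each $n\ge2$ there is a finitely generated centre-by-metabelian group that has $\mathrm{RZ}_n$ but not $\mathrm{RZ}_{n+1}$.*

Section 1 of the arXiv version of [DM] states that $\mathrm{RZ}_3$ suffices for finite approximability within $K_m$-free graphs for every $m\ge3$. This is correct for $m=3$, and Lemma 2.2 gives the converse. Theorem B(c) shows that it fails for $m\geq4$, even under RZ.

We write $N\trianglelefteq_f G$ for a normal subgroup of finite index, and $[g,h]=ghg^{-1}h^{-1}$.

## 2. Approximation for ring graphs

An *$m$-product* is a set $g_1H_1\cdots g_mH_m$ with each $H_i$ finitely generated. Conjugating the subgroups shows that these are also the sets $H_1g_1\cdots H_mg_m$, and the sets $gH_1\cdots H_m$. Thus $\mathrm{RZ}_m$ says that an $m$-product which meets every $N\trianglelefteq_fG$ contains $1$.

A $G$-structure has *finite type* if it is a finite disjoint union $X=\bigsqcup G/H_i$ with each $H_i$ finitely generated, and each relation is a finite union of orbits. For $N\trianglelefteq_fG$, let $X_N=\bigsqcup G/H_iN$, with the image relations. This is a finite $G$-structure.

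The following reduction is the one used in [R].

**Lemma 2.1.** *Let $G$ act on $X$, and let $A\subseteq X$ and $F\subseteq G$ be finite. There are a $G$-structure $X'$ of finite type, a homomorphism $X'\to X$, and an $F$-embedding $\iota\colon A\to X'$.*

*Proof.* Choose representatives $a_i$ of the orbits meeting $A$, and write each $a\in A$ as $g_aa_{i(a)}$. Let $H_i$ be generated by the elements $g_{fa}^{-1}fg_a$ with $f\in F$, $a,fa\in A$ and $i(a)=i$. Then $H_i$ fixes $a_i$.

Put $X'=\bigsqcup G/H_i$ and $\iota(a)=g_aH_{i(a)}$, so that $\iota(fa)=f\iota(a)$ whenever required. Let each relation of $X'$ consist of the translates of the $\iota$-images of the related tuples in $A$. The map $gH_i\mapsto ga_i$ is a homomorphism sending $\iota(a)$ to $a$. Hence $\iota$ is an embedding. ∎

Let $\Delta$ be a finite graph, with its edges oriented arbitrarily. A *$\Delta$-diagram* assigns a finitely generated subgroup $H_v\le G$ to each vertex and an element $g_{uv}\in G$ to each edge. A *realisation* is a family $(w_v)$ in $G$ with
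$$w_u^{-1}w_v\in H_ug_{uv}H_v\quad\text{for every edge }uv.$$
Equivalently, $(w_uH_u,w_vH_v)$ lies in the orbit $O_{uv}$ of $(H_u,g_{uv}H_v)$. A *$\Delta$-obstruction* is a diagram whose image is realisable in every finite quotient of $G$, but which is not realisable in $G$.

Recall that $\Delta'$ is an *induced minor* of $\Delta$ if $\Delta$ has disjoint nonempty connected vertex sets $B_v$ $(v\in\Delta')$ such that $B_u$ and $B_v$ are joined by an edge exactly when $uv$ is an edge of $\Delta'$.

**Lemma 2.2.**

1. *If $\Delta$ is an $m$-cycle, then $G$ has no $\Delta$-obstruction if and only if it has $\mathrm{RZ}_m$.*
2. *If $G$ has $\mathrm{RZ}_n$ and $\Delta$ is a ring graph with $\ell(\{\Delta\})\le n$, then $G$ has no $\Delta$-obstruction.*
3. *If $G$ has an obstruction on an induced minor of $\Delta$, then it has a $\Delta$-obstruction.*
4. *If $G$ has a $\Delta$-obstruction, then it fails $\mathrm{FA}(\{\Delta\})$. If moreover $\Delta=K_m$, then some action on a $K_m$-free graph is not finitely approximable within the $K_m$-free graphs.*

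*Proof.* (1) Orient the cycle cyclically. The diagram is realisable exactly when $1\in H_1g_{12}H_2\cdots H_mg_{m1}$, and the same holds in each quotient.

(2) Use induction on the construction of $\Delta$. The pieces are induced subgraphs, so (1) covers the cycles that occur. Suppose $\Delta$ is glued from $\Delta_1$ and $\Delta_2$, and a diagram is realisable on both. On the common vertex or edge, the two realisations give cosets, or pairs of cosets, in the same $G$-orbit. After translating one realisation, these agree and the realisations can be joined.

(3) Give every vertex in $B_v$ the subgroup $H_v$. Give the edges from $B_u$ to $B_v$ the element $g_{uv}$, and all other edges the element $1$. Give the remaining vertices the subgroup $G_0$ generated by all the $H_v$ and $g_{uv}$.

In a realisation, the coset $w_xH_v$ is constant for $x\in B_v$, so we obtain a realisation of the original diagram. Conversely, take a realisation of the original diagram in a finite quotient. By translating each connected component we can move it into the image of $G_0$. Extend it constantly on each $B_v$, and by $1$ elsewhere.

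(4) Let $X=\bigsqcup_vG/H_v$, with one relation $O_{uv}$ for each edge. Let $T$ be the structure on the vertices of $\Delta$ in which the corresponding relation is $\{(u,v)\}$. Then $X$ is $\{T\}$-free, whereas $T$ maps to every $X_N$.

Let $A$ consist of the points $H_v$ and $g_{uv}H_v$. Let $F$ consist of the $g_{uv}$ and finite generating sets of the $H_v$. An $F$-embedding $\pi\colon A\to Y$ extends to the equivariant homomorphism $gH_v\mapsto g\pi(H_v)$. If $Y$ is finite, this factors through some $X_N$. So $T$ maps to $Y$.

For $\Delta=K_m$, apply the same argument to the graph on $X$ whose edge relation is the symmetrised union of the $O_{uv}$. This graph is $m$-partite, so a copy of $K_m$ in it would give a realisation. ∎

**Lemma 2.3.** *A finite graph with neither $K_4$ nor $K_{2,3}$ as an induced minor is a ring graph.*

*Proof.* Use induction on the number of vertices. Forests and cycles are ring graphs. Otherwise choose an induced cycle $C$ in the graph $\Delta$ and a component $B$ of $\Delta-C$. Let $Y$ be the set of neighbours of $B$ on $C$.

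If $|Y|\ge3$, divide $C$ into three arcs that each meet $Y$. Together with $B$ they give $K_4$. If $Y$ consists of two nonadjacent vertices, then these vertices, the two arcs of $C-Y$, and $B$ give $K_{2,3}$.

So $Y$ is empty, a vertex or an edge. Then $\Delta$ is glued along $Y$ from the smaller induced subgraphs $\Delta[B\cup Y]$ and $\Delta-B$. ∎

**Proposition 2.4.** *If $\mathcal G$ consists of ring graphs and $n=\ell(\mathcal G)$, then $\mathrm{FA}(\mathcal G)$ is equivalent to $\mathrm{RZ}_n$.*

*Proof.* Assume $\mathrm{RZ}_n$, and let $X,\mathcal T,A,F$ be given. By Lemma 2.1 we may assume that $X$ has finite type. Let $\Omega$ be the finite set of orbits on $X^2$ which meet $A^2$, or lie in the diagonal, in a relation, or in the converse of a relation.

Orbits on $G/H_i\times G/H_j$ correspond to double cosets $H_igH_j$, which are closed by $\mathrm{RZ}_2$. So for all sufficiently small $N\trianglelefteq_fG$, distinct members of $\Omega$ have disjoint images in $X_N^2$. For such $N$, the map $A\to X_N$ is an $F$-embedding.

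Consider the diagrams on Gaifman graphs of members of $\mathcal T$ that are formed from summands of $X$ and orbits in $\Omega$, with one representative fixed for each orbit. There are finitely many. By Lemma 2.2(2), we can shrink $N$ so that each of them which is realisable in $G/N$ is realisable in $G$.

Suppose $\phi\colon T\to X_N$ is a homomorphism with $T\in\mathcal T$. Assign to each $v\in T$ the summand of $X$ above $\phi(v)$. Assign to each Gaifman edge $uv$ the unique $O_{uv}\in\Omega$ whose image contains $(\phi(u),\phi(v))$. This diagram is realisable in $G/N$, and hence in $G$.

If $\rho(u,v)$ holds in $T$, uniqueness gives $O_{uv}\subseteq\rho^X$. The same reasoning applies to $\rho(v,u)$, using the converse relation, and to $\rho(v,v)$, using the diagonal orbit. So a realisation in $G$ gives a homomorphism $T\to X$, a contradiction. Hence $X_N$ is $\mathcal T$-free.

Conversely, assume $\mathrm{FA}(\mathcal G)$. Parts (1), (3) and (4) of Lemma 2.2 give $\mathrm{RZ}_m$ whenever a member of $\mathcal G$ has an induced $m$-cycle.

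It remains to prove $\mathrm{RZ}_2$. Let $g\notin H_1H_2$, and give $G/H_1\sqcup G/H_2$ the orbit of $(H_1,H_2)$ as its only relation. The pair $(H_1,gH_2)$ is unrelated. Approximate $A=\{H_1,H_2,gH_2\}$, with $F$ containing $g$ and generators of both subgroups. If $N$ is the kernel of the finite action, then $g\notin H_1H_2N$, because that pair remains unrelated. ∎

**Remark 2.5 (metric spaces).** Let $A$ be a finite subset, with at least two points, of a metric $G$-space. Introduce a relation "$d(x,y)=s$" for each nonzero distance $s$ in $A$. Forbid, in all orientations, the finitely many cycles with labels $s_1,\dots,s_j,s$, where $j\ge1$ and $s_1+\dots+s_j<s$.

Under RZ, Proposition 2.4 gives a finite approximation omitting these cycles. Its weighted path metric, truncated at $\operatorname{diam}A$, is invariant and extends the metric of $A$. This recovers Rosendal's approximation theorem.

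If $\operatorname{diam}A$ is at most $n$ times the least nonzero distance in $A$, then $j+1\le n$, so $\mathrm{RZ}_n$ suffices. By [R], approximability for all $\{0,\dots,n+1\}$-valued metrics implies $\mathrm{RZ}_{n+1}$. Thus Theorem C shows that approximability for integer metrics of diameter at most $n$ does not imply it for diameter $n+1$.

## 3. Coset systems and lamplighter groups

A *system* over $G$ is a finite connected directed multigraph, loops allowed, in which each edge $e\colon u\to v$ is labelled by a left coset $C_e$ of a finitely generated subgroup $H_e$. A *solution* is a family $(w_v)$ with $w_u^{-1}w_v\in C_e$ for every edge. The *rank* of the system is the number of edges outside a spanning tree.

A system is *locally solvable* if it is solvable in every finite quotient. It is *bad* if it is locally solvable but not solvable.

Property $\mathrm{RZ}_m$ says that there is no bad system on the directed $m$-cycle. The HL-property says that there is no bad system at all. The definition in [EG] also permits equations $xH=gH$; these are handled by adding a vertex and translating its value to $1$.

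**Lemma 3.1.** *Write each label of a locally solvable system as a finite union of cosets of finitely generated subgroups. One can choose one coset from each union so that the system remains locally solvable.*

*Proof.* Otherwise each of the finitely many choices is unsolvable modulo some $N\trianglelefteq_fG$. The original system is then unsolvable modulo the intersection of these subgroups. ∎

Fix an odd prime $p$, and put $\Lambda=\mathbb F_p[t^{\pm1}]$. Regard $\Lambda$ as a subring of the ordinary group ring $\mathbb F_p[\widehat{\mathbb Z}]$, with basis $t^\xi$ $(\xi\in\widehat{\mathbb Z})$. Every finite subset of $\widehat{\mathbb Z}$ injects into some $\mathbb Z/j$. Therefore
$$\mathbb F_p[\widehat{\mathbb Z}]\longrightarrow\prod_{j\ge1}\mathbb F_p[\mathbb Z/j]\quad\text{is injective.}\tag{1}$$

Lamplighter groups are known to be subgroup separable [GK]. We need more.

**Proposition 3.2.** *Let $M=\Lambda^d$ and $Q=M\rtimes\mathbb Z$, where $1\in\mathbb Z$ acts as $t$. Then $Q$ has no bad system.*

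*Proof.* Take a locally solvable system. A finitely generated subgroup of $Q$ is finite or has nonzero image in $\mathbb Z$. By Lemma 3.1 we may assume that, for a common $q\ge1$, every $H_e$ is trivial or has image $q\mathbb Z$.

Choose integers $r_v$ that solve the system in $\mathbb Z/q$. Replace $C_e$ by $(0,r_u)C_e(0,-r_v)$. This gives an equivalent system with all labels in $Q'=M\rtimes q\mathbb Z$.

This system is locally solvable over $Q'$. Indeed, every finite-index subgroup of $Q'$ contains some $N\trianglelefteq_fQ$. A solution in $Q/N$, translated so that one value is $1$, lies in $Q'/N$ by connectedness. Since $Q'\cong\Lambda^{dq}\rtimes\mathbb Z$, we may assume $q=1$.

Put $[n]=(t^n-1)/(t-1)\in\Lambda$. Each label now has one of the forms
$$\{(a_e,k_e)\},\qquad\{(a_e+\mu+[n]m_e,\,n):\mu\in M_e,\ n\in\mathbb Z\},$$
where $M_e$ is a submodule of $M$. In the first case put $m_e=0$ and $M_e=0$. A family $w_v=(z_v,n_v)$ is a solution exactly when
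$$n_v-n_u=k_e\quad\text{for each edge of the first kind},\tag{2}$$
$$z_v-z_u\in t^{n_u}a_e+([n_v]-[n_u])m_e+M_e\quad\text{for each edge}.\tag{3}$$

Let $L$ be the cokernel of the map $\bigoplus_vM\to\bigoplus_eM/M_e$ given by $(z_v)\mapsto(z_v-z_u)_e$. Since $t^n=1+(t-1)[n]$, there are fixed $\gamma_v,\gamma\in L$ such that (3) is solvable in the $z_v$ exactly when
$$\sum_v[n_v]\gamma_v=\gamma.\tag{4}$$

Modulo $t^j-1$, the element $[n]$ depends only on $n$ modulo $pj$. So a solution in the finite quotient $(M/(t^j-1)M)\rtimes\mathbb Z/pj$ gives integers satisfying (2) modulo $j$ and (4) modulo $(t^j-1)L$.

Let $j$ run through the factorials, and pass to a subsequence on which these integers converge to elements $\nu_v\in\widehat{\mathbb Z}$. Then $(\nu_v)$ satisfies (2). Also, for every $j$, any integers $n_v\equiv\nu_v\pmod{pj}$ satisfy (4) modulo $(t^j-1)L$.

Since $\Lambda$ is a principal ideal domain with finite proper quotients, $L=\Lambda^s\oplus L_0$ with $L_0$ finite. Choose $j_0\geq1$ with $(t^{j_0}-1)L_0=0$. Working on each coset of $\mathbb Z$ separately, choose a map $\theta\colon\widehat{\mathbb Z}\to\mathbb Z$ with
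$$\theta(0)=0,\qquad\theta(\xi+1)=\theta(\xi)+1,\qquad\theta(\xi)\equiv\xi\pmod{pj_0}.$$
The integers $n_v=\theta(\nu_v)$ satisfy (2) and the $L_0$-component of (4).

Let primes denote $\Lambda^s$-components. By (1),
$$\sum_v(t^{\nu_v}-1)\gamma_v'=(t-1)\gamma'\quad\text{in }\mathbb F_p[\widehat{\mathbb Z}]^s.$$
Apply the $\Lambda$-linear map $t^\xi\mapsto t^{\theta(\xi)}$, which fixes $\Lambda$, and cancel $t-1$. This gives the remaining component of (4). ∎

## 4. Choosing a central quotient

The use of central quotients of centre-by-metabelian groups goes back to P. Hall [H]. We choose the central subgroup by a diagonal argument, so that its profinite closure contains prescribed extra elements.

Let $M=\Lambda^d$. Let $\omega\colon M\times M\to V$ be an alternating $\mathbb F_p$-bilinear map whose values span $V$, with $\omega(ta,tb)=\omega(a,b)$. Make $W=M\times V$ a group by
$$(a,v)(b,w)=(a+b,\ v+w+\tfrac12\omega(a,b)).$$
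Let $Z=\langle\tau\rangle$ be infinite cyclic, and put
$$\Gamma=W\rtimes Z,\qquad\tau(a,v)\tau^{-1}=(ta,v).$$

We write $a$ for $(a,0)$, so that $[a,b]=\omega(a,b)$. The subgroup $V$ is central and is written additively. The group $\Gamma$ is generated by $\tau$ and a basis of $M$, and $\Gamma/V$ is the metabelian group of Proposition 3.2.

Write $\lambda^*(t)=\lambda(t^{-1})$. For a column vector $a$, let $a^*$ be its transpose with this involution applied to each entry. We use two forms.

**Form I.** The module $M$ has basis $x_1,\dots,x_k,y$, and $V=\bigoplus_{i=1}^k\Lambda z_i$. Put
$$\omega(\lambda x_i,\mu y)=\lambda\mu^*z_i,\qquad\omega(\lambda x_i,\mu x_j)=\omega(\lambda y,\mu y)=0.$$

**Form II.** Fix $r\ge1$ and $\varepsilon\in\{0,1\}$. Let $M=\Lambda^{2r}$, with standard basis $x_1,\dots,x_r,y_1,\dots,y_r$. Let $\omega(a,b)$ be the matrix $ab^*-ba^*$, with its $(1,1)$-entry discarded if $\varepsilon=1$. Let $V$ be the $\mathbb F_p$-span of the values.

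In both cases, reducing all coefficients modulo $t^j-1$ and setting $\tau^j=1$ gives a finite quotient. These *congruence quotients* separate points, so $\Gamma$ embeds in its profinite completion $\widehat\Gamma$. Bars denote closures in $\widehat\Gamma$.

The group $\overline V$ is central of exponent $p$. If $U\le\overline V$ is open, then
$$N\cap V=U\cap V\quad\text{for some }N\trianglelefteq_f\Gamma.\tag{5}$$
Indeed, choose $N_0\trianglelefteq_f\Gamma$ with $N_0\cap V\le U$, and take $N=N_0(U\cap V)$.

Let $\Sigma$ be a system of rank $b$ over $\Gamma$. Fix a spanning tree and its $b$ fundamental cycles. For $c\in\prod_eC_e$, let $h(c)\in\Gamma^b$ list the products of the $c_e^{\pm1}$ around these cycles. For any normal subgroup $L$, the system is solvable in $\Gamma/L$ exactly when $h(c)\in L^b$ for some $c$. Define
$$D(\Sigma)=\{h(c):c\in\textstyle\prod_eC_e\}\cap V^b.$$
For a directed $m$-cycle, $D(\Sigma)$ is the intersection of an $m$-product with $V$.

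**Lemma 4.1.** *If $U\le\overline V$ is open and $\Sigma$ is locally solvable over $\Gamma/(U\cap V)$, then $D(\Sigma)\cap U^b\neq\emptyset$.*

*Proof.* Take $N$ as in (5). By Lemma 3.1, shrink each $C_e$ to a coset $C'_e$ of $H_e\cap N$, keeping local solvability over $\Gamma/(U\cap V)$. Proposition 3.2 gives $c\in\prod C'_e$ with $h(c)\in V^b$.

The new system is also solvable in $\Gamma/N$, where each label is a single element. So $h(c)\in N^b$, and hence $h(c)\in U^b$. ∎

**Proposition 4.2.** *Let $P\le\overline V$ be finite. Let $\mathcal S$ be a class of finite connected directed multigraphs that contains the single loop. Let $\mathcal R$ be a family of finite subgroups of $V$ with $0\in\mathcal R$.*

*Suppose that for every $R\in\mathcal R$, every open subgroup $U\geq R+P$ of $\overline V$, and every system $\Sigma$ of rank $b$ on a member of $\mathcal S$, at least one of the following holds:*

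* (i) *There is an open subgroup $U'$ with $R+P\le U'\le U$ and $D(\Sigma)\cap(U')^b=\emptyset$.*
* (ii) *There is $R'\in\mathcal R$ with $R\le R'\le U$ and $D(\Sigma)\cap(R')^b\ne\emptyset$.*

*Then there is an increasing union $R_\infty$ of members of $\mathcal R$ such that $P\le\overline{R_\infty}$ and $\Gamma/R_\infty$ has no bad system on any member of $\mathcal S$.*

*Proof.* Enumerate the countably many systems over $\Gamma$ on members of $\mathcal S$. Start with $(R,U)=(0,\overline V)$. For each system in turn, replace $U$ by $U'$ as in (i), or $R$ by $R'$ as in (ii). Let $R_\infty$ be the union of the groups $R$. It lies in every $U$ that occurs.

Every system over $\Gamma/R_\infty$ on a member of $\mathcal S$ lifts to some enumerated $\Sigma$. If (ii) was used for $\Sigma$, the system is solvable. If (i) was used, Lemma 4.1 shows that it is not locally solvable over $\Gamma/(U'\cap V)$, which is a quotient of $\Gamma/R_\infty$. In neither case is it bad.

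Finally, let $\sigma\in P$ and $N\trianglelefteq_f\Gamma$, and choose $v\in V\cap\sigma\overline N$. Since $N$ is finitely generated, the loop labelled $vN$ is one of our systems. For this system $D(\Sigma)=V\cap\sigma\overline N$, which meets every open subgroup of $\overline V$ containing $\sigma$. So (i) is impossible, and $R_\infty$ meets $\sigma\overline N$. Hence $\sigma\in\overline{R_\infty}$. ∎

In both applications we will have $P\cap V=0$. Then $(R+P)\cap V=R$. Since the finite group $R+P$ is the intersection of the open subgroups containing it, we obtain:

$(\ast)$ *Any open subgroup $U\ge R+P$ can be shrunk to one that still contains $R+P$ and avoids a given finite subset of $V\setminus R$.*

Fix $\alpha\in\widehat{\mathbb Z}\setminus\mathbb Z$. For $a,b\in M$ put
$$\omega_\alpha(a,b)=[\tau^\alpha a\tau^{-\alpha},b]\in\overline V.$$
This is the limit of $\omega(t^ja,b)$ as the integer $j$ tends to $\alpha$ in $\widehat{\mathbb Z}$.

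## 5. Proof of Theorem B

### The construction

Use Form I. For $0\ne\lambda\in\Lambda$, let $P_\lambda$ be the $k$-dimensional $\mathbb F_p$-space spanned by $\lambda z_1,\dots,\lambda z_k$. A nonzero vector lies in $P_\lambda$ for at most $p-1$ values of $\lambda$.

Let $P$ be generated by the elements $\omega_\alpha(x_i,y)$. Suppose that $\sum c_i\omega_\alpha(x_i,y)=\sum f_iz_i\in V$, with $c_i\in\mathbb F_p$. The congruence quotients and (1) give $f_i=c_it^\alpha$, which forces $c_i=0$. So $P\cap V=0$.

Let $\mathcal S$ consist of all connected directed multigraphs of rank at most $k-1$. Let $\mathcal R$ consist of the finite subgroups of $V$ that contain no $P_\lambda$. We check the hypothesis of Proposition 4.2 for given $R,U,\Sigma$.

Only finitely many $P_\lambda$ meet $R$ nontrivially, and none is contained in $R$. By $(\ast)$, shrink $U$ to a subgroup $U'$ containing none of these finitely many spaces. If $D(\Sigma)\cap(U')^b$ is empty, then (i) holds.

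Otherwise choose $(s_1,\dots,s_b)$ in this intersection, and put $R'=R+\langle s_1,\dots,s_b\rangle\le U'$. Since $\dim(R'/R)\le b<k$, any $P_\lambda\le R'$ would meet $R$ nontrivially. This contradicts the choice of $U'$. So $R'\in\mathcal R$, and (ii) holds.

Put $G=G_k=\Gamma/R_\infty$. It has no bad system of rank at most $k-1$. Cycles have rank one, so $G$ has RZ. Moreover:

* **(G1)** For each $\lambda\ne0$, some $\lambda z_i$ is nontrivial in $G$.
* **(G2)** For each finite quotient of $G$ there is $e\in\mathbb Z$ such that $t^ez_1,\dots,t^ez_k$ are all trivial in that quotient.

Here (G1) holds because $R_\infty$ contains no $P_\lambda$. For (G2), the continuous extension of the quotient map to $\widehat\Gamma$ kills $P$, so any $e$ sufficiently close to $\alpha$ works.

### Part (a)

By Lemma 2.1 we may assume that $X$ has finite type. Two tuples $(g_lH_{i_l})_{l\le j}$ and $(g'_lH_{i_l})_{l\le j}$ lie in the same orbit exactly when
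$$\bigcap_{l\le j}g'_lH_{i_l}g_l^{-1}\neq\emptyset.$$
This is solvability of a system with two vertices and $j$ parallel edges, which has rank $j-1$.

So, for $j\le k$, any finitely many distinct orbits on $X^j$ have disjoint images in $X_N^j$ once $N$ is small enough. Apply this to the orbits that meet $A^j$ or lie in a relation. Then $A\to X_N$ is an $F$-embedding, the case $j=2$ giving injectivity.

### Part (b) and failure of the HL-property

In $G$, consider the finitely generated subgroups
$$H=\Lambda y\rtimes Z,\qquad H_0=(t-1)\Lambda y\rtimes Z,\qquad H_i=x_iHx_i^{-1}\quad(1\le i\le k).$$
The subgroup $H$ meets $V/R_\infty$ trivially. We claim that
$$yH_0\cap H_1\cap\dots\cap H_k=\emptyset,\tag{6}$$
although the images of these cosets intersect in every finite quotient.

An element of $yH_0$ has the form $h=(\mu y)\tau^j$ with $\mu(1)=1$. Suppose that $x_i^{-1}hx_i\in H$ for all $i$. Its $x_i$-coordinate is $t^j-1$, so $j=0$. Then $[x_i^{-1},h]=-\mu^*z_i$ lies in $H$ and is therefore trivial for every $i$. This contradicts (G1).

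In a finite quotient, take $e$ from (G2). The element $t^{-e}y\in yH_0$ commutes there with every $x_i$, so its image lies in the image of every $H_i$. This proves the claim. It gives a bad system, so $G$ fails the HL-property.

Now form the hypergraph on $\bigsqcup_{i=0}^kG/H_i$ with edges $\{gH_0,\dots,gH_k\}$ for $g\in G$. By (6), the set $\{yH_0,H_1,\dots,H_k\}$ is not an edge. Let $A=\{yH_0,H_0,\dots,H_k\}$, and let $F$ contain $y$ and generators of all the $H_i$.

Suppose that $\pi$ is an $F$-embedding of $A$ into a finite $G$-structure, and let $N$ be the kernel of that action. An element of $yH_0\cap\bigcap_{i\ge1}H_iN$ carries the edge $\pi\{H_0,\dots,H_k\}$ to the non-edge $\pi\{yH_0,H_1,\dots,H_k\}$. This is a contradiction.

### Part (c)

Let $k=2$. By Lemmas 2.2 and 2.3, it suffices to find obstructions on $K_{2,3}$ and $K_4$.

For $K_{2,3}$, take the parts $\{a,b\}$ and $\{0,1,2\}$, with edges oriented towards the second part. Give $a$ and $b$ the trivial subgroup, and give $i$ the subgroup $H_i$. Put $g_{a0}=y$, and let all other edge elements be $1$. In $G$ and in each quotient, this diagram is realisable exactly when $yH_0\cap H_1\cap H_2$ is nonempty. So it is an obstruction.

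For $K_4$, give the vertices $0,1,2$ the subgroup $Z$. Give the vertex $3$ the subgroup
$$L=(\Lambda x_1+\Lambda x_2)\rtimes Z=\langle x_1,x_2,\tau\rangle,$$
which meets $V/R_\infty$ trivially. Put $x_0=0\in M$, and impose the conditions
$$w_i^{-1}w_j\in Z(x_j-x_i)Z\quad(0\le i<j\le2),\qquad w_i^{-1}w_3\in ZyL\quad(0\le i\le2).$$

In a finite quotient, take $e$ from (G2), and put $w_i=t^ex_i$ for $i\le2$ and $w_3=y$. These $w_i$ lie in $L$ and commute with $y$ in the quotient, so this is a realisation.

Suppose there is a realisation in $G$. Translate it so that $w_0=1$. After multiplying each $w_i$ on the right by an element of its vertex subgroup, we may assume
$$w_1=t^{e_1}x_1,\qquad w_2=t^{e_2}x_2,\qquad w_3=t^fy.$$
The condition on the edge $12$ forces $e_1=e_2=:e$.

For $i=1,2$ we have $w_i^{-1}w_3\in(t^{f_i}y)L$ for some integer $f_i$. Comparing $y$-coordinates gives $f_i=f$. Hence $w_3^{-1}w_i^{-1}w_3\in L$, and so
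$$[w_3^{-1},w_i^{-1}]=-t^{e-f}z_i\in L.$$
Thus $t^{e-f}z_1$ and $t^{e-f}z_2$ are both trivial, contradicting (G1). This proves Theorem B. ∎

## 6. Proof of Theorem C

Write $n=2r+1-\varepsilon$ with $r\ge1$ and $\varepsilon\in\{0,1\}$, and use Form II. Let $J$ be the $r\times r$ matrix with ones on and above the diagonal and zeros below it. Put
$$s_e=\sum_{i\le j}\omega(t^ex_i,y_j)=\begin{pmatrix}0&t^eJ\\-t^{-e}J^{T}&0\end{pmatrix},\qquad S=\{s_e:e\in\mathbb Z\}.$$
We show that $S$ is cut out by a product of $n+1$ cosets, whereas no infinite subset of it is cut out by a shorter product.

**Lemma 6.1.** *There is an $(n+1)$-product $\Pi_0$ in $\Gamma$ with $\Pi_0\cap V=S$.*

*Proof.* Let $u_1,\dots,u_{2r+2}$ be the sequence of group elements
$$x_1,\ y_1,\ \dots,\ x_r,\ y_r,\ (x_1\cdots x_r)^{-1},\ (y_1\cdots y_r)^{-1}.$$

If $\varepsilon=0$, put $\Pi_0=Zu_1Zu_2\cdots Zu_{2r+2}$. Its elements in $W$ are the products $\prod_j\tau^{e_j}u_j\tau^{-e_j}$ with $e_{2r+2}=0$. Such a product lies in $V$ exactly when all even-indexed $e_j$ are zero and all odd-indexed $e_j$ have a common value $e$. With $X_i=t^ex_i$, it then equals
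$$X_1y_1\cdots X_ry_r(X_1\cdots X_r)^{-1}(y_1\cdots y_r)^{-1}=-\sum_{j<i}\omega(X_i,y_j)+\sum_{i,j}\omega(X_i,y_j)=s_e.$$

If $\varepsilon=1$, then $\omega$ vanishes on $\Lambda x_1\times\Lambda x_1$. Replace the initial segment $Zu_1Z$ by the single subgroup $\langle x_1,\tau\rangle=\Lambda x_1\rtimes Z$. This gives a $(2r+1)$-product. The first factor $t^{e_1}x_1$ above becomes an arbitrary $\lambda x_1$. Membership in $V$ forces $\lambda=t^{e_{2r+1}}$, so the intersection with $V$ is unchanged. ∎

**Lemma 6.2.** *Let $R\le V$ be finite, and put $B=R+\mathbb F_p^\times S$. If $\Pi$ is an $m$-product with $m\le n$ and $\Pi\cap V\subseteq B$, then $\Pi\cap V$ is finite.*

*Proof.* **Step 1: $B$ contains no coset of an infinite subgroup.** The elements of $B$ have a bounded number of nonzero monomial coefficients, counted over all matrix entries. So do their differences. An infinite subspace contains a nonzero vector vanishing on any prescribed finite set of coordinates. It therefore contains arbitrarily many nonzero vectors with disjoint supports, and their sums violate any such bound.

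**Step 2: a normal form for subgroups.** Let $\mathbb K=\mathbb F_p(t)$. Define $\Gamma_{\mathbb K}\geq\Gamma$, $W_{\mathbb K}$ and $V_{\mathbb K}$ by the same formulas over $\mathbb K$. Put $I=0$ if $\varepsilon=0$, and $I=\mathbb Kx_1$ if $\varepsilon=1$. Then $I\times V_{\mathbb K}$ is an abelian normal subgroup of $\Gamma_{\mathbb K}$.

Let $H\le\Gamma$ be finitely generated with $H\cap V$ finite. We claim that some finite-index subgroup of $H$ is conjugate in $\Gamma_{\mathbb K}$ to a group
$$L\rtimes\langle\tau^q\rangle,\qquad L\le I,\quad q\ge0.\tag{7}$$
Here $L$ is an additive subgroup of $I$.

If $H\le W$, then $H$ is finite, being finitely generated and nilpotent of exponent $p$. In this case take the trivial subgroup.

Otherwise $H=(H\cap W)\langle h\rangle$, where $h=(a,v)\tau^j$ and $j>0$. For $(c,w)\in H\cap W$, the finite group $H\cap V$ contains all the commutators
$$\omega(t^{ij}c,c)=(t^{ij}-t^{-ij})cc^*\qquad(i\in\mathbb Z).$$
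So each retained diagonal entry $c_lc_l^*$ is zero, which means that $c\in I$.

Conjugation by $a/(t^j-1)$ takes $h$ to $z\tau^j$ for some $z\in V_{\mathbb K}$. The conjugated group $H'$ therefore lies in $(I\rtimes Z)\times V_{\mathbb K}$ and contains $\tau^{pj}$. The natural map $H'\to\mathbb Z/pj\times V_{\mathbb K}$ has finite image, since $H'$ is finitely generated. Its kernel is $(H'\cap I)\rtimes\langle\tau^{pj}\rangle$. This proves the claim.

**Step 3: two linear relations.** Suppose that $D=\Pi\cap V$ is infinite. For each subgroup $H_i$ occurring in $\Pi$, the set $D$ is invariant under $H_i\cap V$. By Step 1, these groups are finite.

Split the factors of $\Pi$ into finitely many cosets of the subgroups given by Step 2. One of the resulting products still meets $V$ in an infinite set, and we replace $\Pi$ by it. Conjugating $\Pi$ does not change its intersection with the central subgroup $V_{\mathbb K}$. So we may assume that $D=\Pi\cap V_{\mathbb K}$, where
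$$\Pi=H_1g_1\cdots H_mg_m,\qquad H_i=L_i\rtimes\langle\tau^{q_i}\rangle\text{ as in (7)},\qquad g_i=(a_i,v_i)\tau^{c_i}\in\Gamma_{\mathbb K}.$$

Collecting powers of $\tau$ expresses $\Pi\cap W_{\mathbb K}$ as a union of sets
$$\Pi(\mathbf e)=\prod_{i=1}^m\tau^{e_i}L_i\,(a_i,v_i)\,\tau^{-e_i},$$
with $\mathbf e$ ranging over a subset of $\mathbb Z^m$. Each $\Pi(\mathbf e)$ is a coset of a subgroup, because all conjugates of the $L_i$ lie in the abelian group $I\times V_{\mathbb K}$. By Step 1, each $\Pi(\mathbf e)\cap V_{\mathbb K}$ is finite. Adding the same integer to all the $e_i$ conjugates $\Pi(\mathbf e)$, and so leaves this intersection unchanged.

Since $D$ is infinite, there are therefore $\mathbf e$ and $\mathbf e'$ with nonempty intersections and with $\mathbf e-\mathbf e'$ nonconstant. They give
$$\sum_it^{e_i}a_i\in I,\qquad\sum_it^{e_i'}a_i\in I.$$
These are two $\mathbb K$-linearly independent relations among the $a_i$ modulo $I$. Hence $E=I+\sum_i\mathbb Ka_i$ satisfies
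$$\dim_{\mathbb K}E\le\varepsilon+m-2\le2r-1.$$

**Step 4: a rank contradiction.** By the multiplication rule, each element of $D$ is $\sum_iv_i$ plus a sum of values of $\omega$ on $E\times E$. So the difference of two elements of $D$ is represented by a $2r\times2r$ matrix whose columns lie in $E$. This matrix is singular.

On the other hand, $D$ is an infinite subset of $R+\mathbb F_p^\times S$. Two of its elements therefore differ by $c(s_e-s_{e'})$ with $c\neq0$ and $e\ne e'$. Every matrix representing this difference has the form
$$\begin{pmatrix}*&c(t^e-t^{e'})J\\-c(t^{-e}-t^{-e'})J^T&0\end{pmatrix}.$$
Both off-diagonal blocks are invertible over $\mathbb K$, so the matrix is invertible. This is a contradiction. ∎

*Proof of Theorem C.* Let $\sigma=\sum_{i\le j}\omega_\alpha(x_i,y_j)\in\overline S$ and $P=\langle\sigma\rangle$. In every congruence quotient, the $(1,r+1)$-entry of $\sigma$ is the image of $t^\alpha$. By (1), $P\cap V=0$.

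Let $\mathcal S$ consist of the directed cycles of lengths $1,\dots,n$. Let $\mathcal R$ consist of the finite subgroups of $V$ disjoint from $S$. We check the hypothesis of Proposition 4.2. Given $R,U,\Sigma$, write $D(\Sigma)=\Pi\cap V$, where $\Pi$ is an $m$-product with $m\le n$. Put $B=R+\mathbb F_p^\times S$, which is disjoint from $R$.

If some $s\in D(\Sigma)\cap U$ lies outside $B$, then $R+\langle s\rangle$ is disjoint from $S$. So (ii) holds.

Otherwise $D(\Sigma)\cap U\subseteq B$. Take $N$ as in (5), and split each factor of $\Pi$ into cosets of $H_i\cap N$. This writes $\Pi$ as a finite union of $m$-products $\Pi'$, each contained in one coset of $N$. The set $D(\Sigma)\cap U$ is the union of the sets $\Pi'\cap V$ with $\Pi'\subseteq N$. By Lemma 6.2 it is finite. It is also disjoint from $R$, so $(\ast)$ gives (i).

Proposition 4.2 now yields a group $G=\Gamma/R_\infty$ with $\mathrm{RZ}_n$. Since
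$$\Pi_0\cap R_\infty=S\cap R_\infty=\emptyset,$$
the image of $\Pi_0$ in $G$ does not contain $1$. However, every finite quotient of $G$ kills $\sigma$, and therefore kills some $s_e\in\Pi_0$. So $G$ fails $\mathrm{RZ}_{n+1}$. ∎

## 7. Proof of Theorem A

Proposition 2.4 gives (2)⇒(1).

Assume (1). The group $G_2$ has $\mathrm{RZ}_n$, so it has $\mathrm{FA}(\mathcal G)$. By Theorem B(c), every member of $\mathcal G$ is a ring graph. Proposition 2.4 then shows that $\mathrm{RZ}_n$ and $\mathrm{RZ}_{\ell(\mathcal G)}$ are equivalent for countable groups. If the two indices differed, Theorem C applied to the smaller one would contradict this. Hence $n=\ell(\mathcal G)$. ∎
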